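\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Fractional linear cycles in integral motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all integral cubical higher Chow groups $CH^p(F,n)$ of a number field $F$ are generated by fractional linear cycles defined over $F$. The same holds for $CH^p(F,2p-1)$ of an arbitrary infinite field, and in all degrees for infinite fields with sufficiently many roots of unity. In codimension two it follows that Totaro cycles and curves with a constant coordinate represent every class in $CH^2(F,3)$.

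The proof lifts Chern classes to a complex of fractional linear cycles and then removes the factor $(p-1)!$ by computations with finite coefficients.
\end{abstract}

\maketitle

\section{Introduction}
The motivic cohomology groups of a number field $F$ are rather well understood as abstract abelian groups. Much less is known about the cycles which represent their elements. By definition, a class in Bloch's higher Chow group $CH^p(F,n)$ is a combination of subvarieties of an $n$-cube, and these may be arbitrarily complicated. One expects that it is enough to use subvarieties parametrized by fractional linear functions, such as the Totaro cycles
$$C_a=\left[1-\frac at,\,1-t,\,t\right]\in Z^2(F,3),\qquad a\in F^\times .$$

Petras \cite{Pe} refined the dilogarithm relations of Gangl and M\"uller-Stach \cite{GM} to integral relations among such curves. He used them to find generators of $CH^2(\MQ,3)$ and of the torsion in $CH^2(F,3)$ for a few cyclotomic fields. He also records the conjecture that fractional linear cycles generate all higher Chow groups of fields satisfying Suslin's rank conjecture, in particular of number fields \cite[Conj.~2.4]{Pe}. For $n=p$ this follows from the theorem of Nesterenko, Suslin and Totaro \cite{NS,To}, and the case $n=p+1$ was treated by Gerdes \cite{Ge}.

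Most other work is concerned with rational coefficients. De Jeu \cite{dJ} proposed an argument for the existence of linear representatives over number fields, but Li \cite{Li} found a counterexample to that argument. Bolbachan \cite{Bo} describes $CH^p(F,p+1)\otimes\MQ$ by Totaro cycles in characteristic zero. Kupers, Rudenko and Sierra \cite{KRS} show that motivic multiple polylogarithms span the rational framed mixed Tate motives over a number field. For abelian fields, Kerr and Yang \cite{KY} construct a basis of $CH^p(F,2p-1)\otimes\MQ$, and Kerr and Li \cite{KL} use such cycles to obtain torsion generators in a number of cases.

In this article we prove the conjecture for all number fields, with integral coefficients. We understand ``fractional linear'' in the strict sense: each coordinate is a quotient of two polynomials of degree at most one with coefficients in $F$.

\begin{thm}\label{thm:main}
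Let $F$ be an infinite field and $p\geq1$. In each of the following cases, every class in $CH^p(F,n)$ is represented by an integral linear combination of fractional linear subvarieties.
\begin{enumerate}
\item[(a)] $F$ is a number field, and $p,n$ are arbitrary.
\item[(b)] $F$ is arbitrary, and $n\geq 2p-1$ or $n\leq p+1$. This includes all $n$ if $p\leq3$.
\item[(c)] The polynomial $t^{m(n)}-1$ splits in $F$, where $m(n)$ is a positive integer depending only on $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:totaro}
For every infinite field $F$, each class in $CH^2(F,3)$ is represented by an integral linear combination of Totaro cycles $C_a$, $a\in F^\times$, and of fractional linear curves with a constant coordinate.
\end{cor}

The range $n\leq p+1$ goes back to the papers quoted above. We include it because our method gives a short integral proof. The theorem is an existence statement and does not give closed formulas for generators. We do not settle the range $p+2\leq n\leq 2p-2$ for general fields; the first group left open is $CH^4(F,6)$.

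The proof has two steps. First we represent the Chern classes on the homology of $GL(F)$ by fractional linear cycles. The idea is to deform a matrix one column at a time. This is related to the linear cycles attached to $GL_p$ (cf.\ \cite{dJ}) and to Goncharov's cocycles for characteristic classes \cite{Go}. Applied to $K$--theory, however, the class $c_p$ only produces multiples of $(p-1)!$ in weight $p$.

The second and main step removes this factor. Modulo a large prime power we express a given class by units and Bott elements, and this shows that the corresponding fractional linear cycle is divisible in the homology of the fractional linear complex. For $K_*(\MZ)$ at the prime $2$, such a divisibility of the Hurewicz map was found by Ausoni \cite{Au}. Torsion classes need separate arguments, which use Pontryagin squares and Steenrod operations.

\paragraph*{\textit{Notation}}
Throughout, $F$ is an infinite field and $\ell$ is a prime. We write $m_\ell$ for the $\ell$-part of an integer $m$. If $\ell\neq\operatorname{char}F$, then $N$ denotes a power of $\ell$, and we put $F'=F(\mu_\ell)$ for odd $\ell$ and $F'=F(\mu_4)$ for $\ell=2$. Transfer maps are denoted by $\Tr$, and the Bockstein map from $\MZ/N$-coefficients to integral coefficients by $\delta$.

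\section{Bloch's higher Chow groups}
Let $\Box^n=(\mathbb P^1_F\setminus\{1\})^n$, with faces given by $z_i\in\{0,\infty\}$. A subvariety is admissible if it meets all faces properly, and degenerate if it is pulled back along a coordinate projection. The admissible cycles of codimension $p$ modulo the degenerate ones form the group $Z^p(F,n)$, and $CH^p(F,n)=H_n(Z^p(F,\bullet))$, see \cite{Le1}. We mostly use the coordinates $x_i=1/(1-z_i)$. Then $\Box^n=\mathbb A^n$, the faces are given by $x_i\in\{0,1\}$, and
$$\partial=\sum_i(-1)^{i-1}(\partial_{x_i=1}-\partial_{x_i=0}).$$

\begin{defn}
A subvariety of $\Box^n$ is \emph{fractional linear} if it is the closure of the image of a rational map $\mathbb A^d_F\dashrightarrow\Box^n$ whose coordinates are quotients of polynomials of degree at most one. Let $\LL^p_n\subset Z^p(F,n)$ consist of the $Z$ for which both $Z$ and $\partial Z$ are integral combinations of admissible fractional linear subvarieties.

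A class in $CH^p(F,n)$, resp.\ $CH^p(F,n;\MZ/N)$, is called \emph{linear} if it comes from $H_n(\LL^p)$, resp.\ $H_n(\LL^p\otimes\MZ/N)$. We write $Q^p(F,n)$ for the quotient of $CH^p(F,n)$ by the linear classes.
\end{defn}

The definition is the same in both systems of coordinates. The cartesian product makes $\bigoplus_p\LL^p$ a differential graded ring, and its underlying groups are free. Hence products and Bocksteins of linear classes are linear. Theorem \ref{thm:main} asserts that $Q^p(F,n)=0$.

We shall use the following two collections of known results.

\begin{thm}[\cite{NS,To,GL,Vo}, cf.\ {\cite[Ch.~VI, \S4]{We}}]\label{thm:known}\
\begin{enumerate}
\item $CH^p(F,n)=0$ for $n<p$, and $K^M_p(F)\cong CH^p(F,p)$, where symbols correspond to rational points.
\item If $\ell=\operatorname{char}F$, then $CH^p(F,n;\MZ/\ell)=0$ for $n\neq p$.
\item If $\ell\neq\operatorname{char}F$, then $CH^p(F,2p-i;\MZ/N)\cong H^i(F,\mu_N^{\otimes p})$ for $i\leq p$, compatibly with products, transfers and change of $N$.
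\end{enumerate}
\end{thm}

\begin{thm}[see {\cite[Ch.~III, \S7 and Ch.~VI, \S\S1, 8, 9]{We}}]\label{thm:nf}
Let $F$ be a number field and $q\geq2$.
\begin{enumerate}
\item For $i\geq3$ one has $H^i(F,\mu_\ell^{\otimes q})=0$ if $\ell$ is odd, and $H^i(F,\MF_2)\cong\bigoplus_{v\text{ real}}H^i(\mathbb R,\MF_2)$. Moreover $K_3^M(F)=\{-1\}\cdot K_2(F)$.
\item $CH^q(F,2q-2)$ is a torsion group. The torsion subgroup of $CH^q(F,2q-1)$ is $H^0(F,\MQ/\MZ(q))$. Moreover $K_{2q-2}(\overline F)=0$.
\item If $F$ is totally imaginary, then $CH^q(F,2q-3)=0$ and $K_{2q-1}(F)\cong CH^q(F,2q-1)$. In particular $K_{2q-1}(F)\to K_{2q-1}(\overline F)$ is injective.
\end{enumerate}
\end{thm}

\section{Chern classes}
For a topological space or simplicial set $X$, let $CH^p(X)$, resp.\ $\LL^p(X)$, be the group of homotopy classes of chain maps from $C_\bullet(X)$ to $Z^p(F,\bullet)$, resp.\ to $\LL^p$. Both theories have cup products and are invariant under homology equivalences. A class can be evaluated on homology with any coefficients, and we denote this by $\langle\ ,\ \rangle$.

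The group $CH^p(X)$ is the motivic cohomology group $H^{2p}(X\times\operatorname{Spec}F,\MZ(p))$. Thus there are universal Chern classes $c_p\in CH^p(BGL(F))=CH^p(BGL(F)^+)$, see \cite{Gi}. A virtual flat $F$-vector bundle $\eta$ on $X$ defines a map $X\to BGL(F)^+$, which we also call $\eta$. Let $h$ be the Hurewicz map. For $\xi$ in $K_n(F)$ or $K_n(F;\MZ/N)$ we put $c_p(\xi)=\langle c_p,h(\xi)\rangle$. The following consequence of the motivic spectral sequence is well known.

\begin{lem}\label{lem:isogeny}
For $n\geq2$ there is an integer $e=e(n)>0$, independent of $F$, which kills the kernel and the cokernel of
$$(c_q)_q:K_m(F)\to\bigoplus_{q=1}^mCH^q(F,m)\qquad(m=n-1,\,n).$$
For $n\geq3$ the kernel of $(c_q)_q$ on $K_n(F;\MZ/N)$ is killed by $e^3$.
\end{lem}
\begin{proof}
The homotopy coniveau tower $K^{(q)}$ of \cite{FS,Le2} is defined by $K$--theory with supports in codimension $q$. Its layers have the homotopy groups $CH^q(F,m)$, and it filters $K_m(F)$ in the steps $1\leq q\leq m$. Consider Chern classes with supports. On $\pi_mK^{(q)}$ the classes $c_r$ with $r<q$ vanish by purity, and $c_q$ is $(-1)^{q-1}(q-1)!$ times the projection to $CH^q(F,m)$ by Riemann--Roch without denominators \cite{Gi}. This bounds the kernel.

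The Adams operation $\psi^2$ acts on the spectral sequence, and it is multiplication by $2^q$ in weight $q$ \cite{GS}. So a differential from weight $q$ to weight $r$ is killed by $2^r-2^q$. Hence a fixed multiple of $CH^q(F,m)$ lifts to $\pi_mK^{(q)}$, and descending induction on $q$ bounds the cokernel.

Finally, the kernel on $K_n(F)/N$ is killed by $e^2$, and the kernel on the $N$-torsion of $K_{n-1}(F)$ by $e$.
\end{proof}

For a finite separable extension $E/F$ let $\Res$ denote restriction of scalars. Let $s_p$ be the $p$-th Newton polynomial in the Chern classes. It is congruent to $(-1)^{p-1}p\,c_p$ modulo decomposable terms.

\begin{lem}\label{lem:transfer}\
\begin{enumerate}
\item For a flat $E$-vector bundle $W$ one has $s_p(\Res W)=\Tr s_p(W)$.
\item Let $L_u$ be the flat line bundle on $S^1$ with monodromy $u\in E^\times$, and let $\eta'$ be an integral combination of flat $E$-line bundles on $X$. Then $\eta=(L_u-1)\eta'$ satisfies $c_p(\Res\eta)=\Tr c_p(\eta)$ on $S^1\times X$.
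\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be the Weil restriction from $E$ to $F$ of a product of general linear groups. Its classifying space is approximated by Weil restrictions of products of Grassmannians. The Galois orbits of products of Schubert cells stratify these by affine spaces over finite extensions of $F$. So the Chow ring of the algebraic classifying space $BG$ injects into the one over a separable closure. There (1) is obvious.

For (2) take $G=R_{E/F}\mathbb G_m^2$, with tautological $E$-line bundles $L,L'$ and first Chern classes $\lambda,\lambda'$. Over the separable closure
$$c(\Res(LL'-L))=\prod_\sigma\Bigl(1+\frac{\lambda'_\sigma}{1+\lambda_\sigma}\Bigr)=\sum_I\ \prod_{\sigma\in I}\lambda'_\sigma\prod_{\sigma\in I}(1+\lambda_\sigma)^{-1},$$
where $I$ runs through the sets of embeddings of $E$. Both products in the term $I$ are defined over the fixed field $F_I$ of the stabilizer of $I$. By injectivity, the left-hand side is the sum over the orbits of the transfers from $F_I$ of these terms.

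Now put $L'=L_u$. Then $\prod_{\sigma\in I}\lambda'_\sigma$ lies in $CH^{|I|}(F_I,0)\oplus CH^{|I|}(F_I,1)$, which is zero for $|I|\geq2$. This proves (2) for $\eta'=L$. Both sides of (2) are additive in $\eta'$, since the classes vanishing on $\{*\}\times X$ form an ideal of square zero.
\end{proof}

Next we consider transfers of products of units and Bott elements, as introduced by Soul\'e \cite{So}. Let $E=F(\mu_N)$ and let $L$ be the tautological $E$-line bundle on the classifying space $B\mu_N$ of the discrete group $\mu_N$. Choose a generator $\epsilon$ of $H^2(\mu_N;\MZ/N)$, and let $b_j\in H_{2j}(\mu_N;\MZ/N)$ be dual to $\epsilon^j$. Then $\beta=\langle c_1(L),b_1\rangle$ generates $H^0(E,\mu_N)$. One has $\langle c_1(L)^j,b_j\rangle=\beta^j$, as can be checked over the separable closure.

Let $M^r=S^{r-1}\cup_Ne^r$ be the Moore space, and regard $M^2$ as the $2$-skeleton of $B\mu_N$, with top class $b_1$. Let $i,j\geq1$, $p=i+j$, $n=i+2j$ and $u_1,\dots,u_i\in E^\times$. On $X=(S^1)^i\times(M^2)^j$ we have line bundles $L_1,\dots,L_p$, namely $L_{u_1},\dots,L_{u_i}$ and $j$ copies of $L$. Put $\eta=\prod_k(L_k-1)$, and let $[X]\in H_n(X;\MZ/N)$ be the top class.

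\begin{lem}\label{lem:bott}
Assume that $N>2$.
\begin{enumerate}
\item There is an $\alpha\in K_n(F;\MZ/N)$ with $h(\alpha)=(\Res\eta)_*[X]$. It satisfies $c_q(\alpha)=0$ for $q\neq p$ and
$$c_p(\alpha)=\pm(p-1)!\,\Tr_{E/F}\bigl(\{u_1,\dots,u_i\}\beta^j\bigr).$$
\item Let $i=1$ and $u=u_1$. Let $g:\Sigma(B\mu_{N+})\to BGL(F)^+$ be given by $\Res((L_u-1)L)$, and put $a(u)=g_*([S^1]\times b_j)$. Then
$$h(\alpha)=j!\,a(u),\qquad\langle c_p,a(u)\rangle=\pm\Tr_{E/F}(u\beta^j).$$
\item If moreover $\ell=2$ and the norm of $u$ is a square in $F$, then $a(u)$ vanishes modulo $2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the product structure of $K$--theory, $\eta$ factors through $S^i\wedge(M^2)^{\wedge j}$. Since $N\not\equiv2\bmod4$, one has $M^r\wedge M^2\simeq M^{r+1}\vee M^{r+2}$ for $r\geq3$. So the top class of the smash product comes from $M^n$, and this gives $\alpha$.

Put $\lambda_k=c_1(L_k)$. Then $\lambda_k^2=0$. This is clear on $S^1$. On $M^2$ the square lies in $CH^2(M^2)=K_2(E)/N$. Evaluated on the $2$-cell $\sum_r[\zeta^r|\zeta]$, where $\zeta$ generates $\mu_N$, it gives $\binom N2\{\zeta,\zeta\}=0$. By the Whitney formula
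$$c_q(\eta)=\lambda_1\sum_{I\subset\{2,\dots,p\}}(-1)^{p-1-|I|}\Bigl(-\sum_{k\in I}\lambda_k\Bigr)^{q-1}.$$
Only monomials containing every $\lambda_k$ survive. So this is zero for $q\neq p$ and $\pm(p-1)!\,\lambda_1\cdots\lambda_p$ for $q=p$. Now apply lemma \ref{lem:transfer}(2).

(2) For $I\subset\{1,\dots,j\}$ let $m_I:(M^2)^j\to B\mu_N$ multiply the coordinates in $I$. Then $\Res\eta=\sum_I(-1)^{j-|I|}g\circ\Sigma m_I$. A sum of maps from a suspension induces the sum of the maps in reduced homology. The top class is killed by $m_I$ if $|I|<j$, and it is sent to $j!\,b_j$ if $|I|=j$. This gives the first formula. The second follows from lemma \ref{lem:transfer}(2), because $c_p((L_u-1)L)=\pm c_1(L_u)c_1(L)^j$.

(3) Modulo $2$ the class $b_j$ comes from $B\mu_2$. The restriction of $g$ to $\Sigma(B\mu_{2+})$ is the product of the sign character with the norm of $u$ in $K_1(F)$. So it is twice another map, and it induces zero on reduced homology modulo $2$.
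\end{proof}

The last lemma of this section is a variant of Kahn's codescent theorem \cite{Ka}.

\begin{lem}\label{lem:norm}
Let $j\geq1$, $N>2$ and $E=F(\mu_N)$. The subgroup
$$\{\Tr_{E/F'}(u\beta^j)\mid u\in E^\times\}\subset H^1(F',\mu_N^{\otimes(j+1)})$$
contains the reductions of all classes in $CH^{j+1}(F',2j+1)$. It is the whole group if $\ell\nmid j$ and $\mu_{\ell N}\not\subset E$.
\end{lem}
\begin{proof}
If $\mu_{\ell^\infty}\subset F'$, this is Kummer theory. Otherwise $\Gal(F'(\mu_{\ell^\infty})/F')\cong\MZ_\ell$. Let $\sigma$ be a generator, let $\kappa\in\MZ_\ell^\times$ be the scalar by which it acts on $\MZ_\ell(j)$, and put $G=\Gal(E/F')$. Then $N'=(\kappa^{|G|}-1)_\ell$ is finite and divisible by $N$. Under the assumptions of the last assertion, $N'=N$. There is an exact sequence of Galois modules
$$0\to\MZ_\ell[G]\xrightarrow{\ \sigma-\kappa\ }\MZ_\ell[G]\to\mu_{N'}^{\otimes j}\to0.$$
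Tensoring with $\MZ_\ell(1)$ and taking continuous cohomology, we get an exact sequence
$$H^1(E,\MZ_\ell(1))\to H^1(F',\mu_{N'}^{\otimes(j+1)})\to H^2(E,\MZ_\ell(1)).$$
The last group is the Tate module of the Brauer group of $E$, hence torsion-free. So the first map is onto. Its reduction modulo $N$ factors through $E^\times/N$, where it is $u\mapsto\Tr(u\beta^j)$ up to a unit. Finally, the reduction of an integral class lifts to $\MZ/N'$-coefficients.
\end{proof}

\section{The setup}
We now attach classes in $\LL^p(B\pi)$ to certain invariant cycles in representations of a discrete group $\pi$. For points $v_0,\dots,v_m$ of an $F$-vector space consider the cube
\begin{equation}\label{eq:cube}
\gamma(x_1,\dots,x_m)=v_0+\sum_{i=1}^mx_1\cdots x_i\,(v_i-v_{i-1}).
\end{equation}
Its face $x_i=1$ is obtained by omitting $v_{i-1}$, and its face $x_m=0$ by omitting $v_m$. The faces $x_i=0$ with $i<m$ are degenerate. So \eqref{eq:cube} defines a chain map from the complex of ordered tuples of points to the complex of cubes modulo degenerate cubes.

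Let $U=U_1\times\dots\times U_k$ be a product of finite-dimensional $F$-representations of $\pi$, which we call blocks. A \emph{product cube} in $U$ is a product of cubes \eqref{eq:cube}, one in each block, in separate sets of variables. For a tuple $\mathbf u=(u_0,\dots,u_n)$ in $U$ and a nonempty set $J$ of indices, let $\gamma_c^J$ be the cube on the $c$-th components of the $u_\nu$, $\nu\in J$. The Alexander--Whitney formula
$$\Gamma(\mathbf u)=\sum_{0=i_0\leq i_1\leq\dots\leq i_k=n}\gamma_1^{[i_0,i_1]}\times\dots\times\gamma_k^{[i_{k-1},i_k]}$$
defines a $\pi$-equivariant chain map. We want to pull back cycles along $\Gamma$.

\begin{defn}
Let $W\subset U\times\Box^m$ be closed of codimension at least $p$. The tuple $\mathbf u$ is \emph{good} for $W$ if the preimage of $W$ under
\begin{equation}\label{eq:good}
\mathrm{id}_{U_1\times\dots\times U_a}\times\gamma_{a+1}^{J_{a+1}}\times\dots\times\gamma_k^{J_k}\times\mathrm{id}_{\Box^m}
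\end{equation}
has codimension at least $p$, for all $0\leq a\leq k$ and all nonempty sets $J_c$ with $\max J_c\leq\min J_{c+1}$.
\end{defn}

Subtuples of good tuples are good. If $\mathbf u$ is good for a cycle $Z$ on $U$, then $\Gamma(\mathbf u)^*Z$ is defined and admissible.

\begin{lem}\label{lem:good}
If $\mathbf u$ is good for $W$, then so is $(u,\mathbf u)$ for all $u$ in a dense open subset of $U$. Hence the tuples which are good for finitely many given $W$ span a resolution of $\MZ$.
\end{lem}
\begin{proof}
Consider a map \eqref{eq:good} for the new tuple which involves $u$. Let $b>a$ be the last block in which it does so. In the blocks strictly between $a$ and $b$ the map is constant, given by the components of $u$. Let $x$ be the first cube variable in block $b$, if there is one.

Let $u$ vary. Where $x\neq1$ (everywhere, if there is no such variable), we obtain a smooth map to the product of $U_1\times\dots\times U_b$ with the remaining cubes. By the condition for $\mathbf u$ with $b$ in place of $a$, the preimage of $W$ in the total space has codimension at least $p$. So the same holds in the fibre over a general $u$. On the face $x=1$ the point $u$ disappears from block $b$, and we argue in the same way with $b-1$ in place of $b$.

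The last assertion follows by forming cones, since $F$ is infinite.
\end{proof}

\begin{defn}
A $\pi$-invariant cycle $Z$ of codimension $p$ on $U$ is \emph{tame} if each of its pull-backs along a product cube, when it has the right codimension, is a combination of fractional linear and degenerate subvarieties. Let $R(Z)$ be the resolution spanned by the tuples good for $Z$. We define $[Z]\in\LL^p(B\pi)$ by composing $\mathbf u\mapsto\Gamma(\mathbf u)^*Z$ with an equivariant map of resolutions $C_\bullet(E\pi)\to R(Z)$.
\end{defn}

The last map is unique up to homotopy, so $[Z]$ is well defined. It can be computed on any $\pi$-stable subcomplex of $R(Z)$ which still resolves $\MZ$.

\begin{prop}\label{prop:class}
Let $Z$ be tame.
\begin{enumerate}
\item The image of $[Z]$ in $CH^p(B\pi)$ is the equivariant cycle class of $Z$, under the homotopy invariance isomorphism.
\item The class $[Z]$ is additive in $Z$. One has $[U]=1$ and $[Z\times Z']=[Z]\cdot[Z']$.
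\item Let $U'\subset U$ be defined by the vanishing of some blocks. Assume that $Z$ meets $U'$ properly, and that $Z$ is a cone or a hypersurface. Then $[Z]=[Z|_{U'}]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $W$ run through the nondegenerate admissible subvarieties of codimension $p$ in the spaces $U\times\Box^m$. Let $T$ be the complex spanned by the $\mathbf u\otimes W$ for which $\mathbf u$ is good for $W$ and for all its faces. By lemma \ref{lem:good}, the augmentation $\varepsilon:T\to Z^p(U,\bullet)$ is a quasi-isomorphism. There is a second equivariant chain map
$$\mathrm{ev}:T\to Z^p(F,\bullet),\qquad\mathbf u\otimes W\mapsto(\Gamma(\mathbf u)\times\mathrm{id})^*W.$$
For $W=U\times W_0$ all tuples are good, and $\mathrm{ev}(\mathbf u\otimes W)$ is $W_0$ if $\mathbf u$ is a single point and zero otherwise. Hence $\mathrm{ev}\circ\varepsilon^{-1}$ is inverse to flat pull-back in the derived category of $\pi$-modules. Restricting to $R(Z)\otimes Z$ gives the claim.

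(2) Only the product formula needs an argument. The tuples whose two projections are good for $Z$ and $Z'$ span a resolution inside $R(Z\times Z')$. On it the cocycle of $Z\times Z'$ is the Alexander--Whitney product of the two cocycles.

(3) Write $U'=\prod U'_c$ and $U^{(c)}=U_1\times\dots\times U_c\times U'_{c+1}\times\dots\times U'_k$. Then $Z$ meets every $U^{(c)}$ properly. For a hypersurface this is clear. For a cone it follows from the dimension inequality, since every component of $Z\cap U^{(c)}$ meets $U'$ at the origin.

Consider the tuples in $U'$ which are good for $Z|_{U^{(c)}}$ in $U^{(c)}$ for all $0\leq c\leq k$. They span a resolution by the proof of lemma \ref{lem:good}, with $u$ general in $U'$. Indeed, to verify \eqref{eq:good} for $U^{(c)}$ and the index $a$, that proof uses the goodness of $\mathbf u$ in $U^{(\min(a,c))}$. On this resolution the two cocycles agree, because a cube of positive dimension in a zero block is degenerate.
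\end{proof}

\begin{lem}\label{lem:tame}
Let $\Phi(u)=\Phi_0+\sum_c\Phi_c(u^c)$ be a matrix-valued function on $U$, where $\Phi_0$ is constant and each $\Phi_c$ is linear on $U_c$ with values supported in a single column. Then an invariant cycle with support $\{u\mid\ker\Phi(u)\neq0\}$ is tame.
\end{lem}
\begin{proof}
Fix a product cube $\gamma$ with variables $x_{c,i}$. Let $r(c)$ be the column of $\Phi_c$. By \eqref{eq:cube} there are constant vectors $v_{c,i}$ such that for every vector $y$
$$\Phi(\gamma(x))\,y=\Phi_0y+\sum_{c}\sum_{i\geq1}w_{c,i}v_{c,i},\qquad\text{where }w_{c,0}=y_{r(c)},\quad w_{c,i}=x_{c,i}w_{c,i-1}.$$
Let $A$ be the $F$-vector space of all $(y,w)$ with $w_{c,0}=y_{r(c)}$ and $\Phi_0y+\sum w_{c,i}v_{c,i}=0$. Then the support $Y$ of the pull-back consists of those $x$ for which the equations $w_{c,i}=x_{c,i}w_{c,i-1}$ have a nonzero solution in $A$.

Let $x$ be the generic point of a component of $Y$, and choose a nonzero solution over its residue field. If some $w_{c,i-1}$ in these equations is zero, then so is $w_{c,i}$, and $x_{c,i}$ can be varied freely within $Y$. So the component is degenerate. Otherwise $x$ lies in the image of the rational map $A\dashrightarrow\Box^n$ with coordinates $w_{c,i}/w_{c,i-1}$. The closure of this image is irreducible and contained in $Y$. So it equals the component.
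\end{proof}

\begin{defn}
Let $V$ be a representation of $\pi$ of dimension $r$, and let $k=r-p+1$. Take the columns as blocks of $\Hom(F^k,V)$, and let $D_k(V)$ be the subvariety of non-injective maps. It has codimension $p$ and is tame by lemma \ref{lem:tame}. We put $\tc_p(V)=[D_k(V)]\in\LL^p(B\pi)$. For $p>r$ we put $\tc_p(V)=0$.
\end{defn}

By proposition \ref{prop:class}(1) and the description of Chern classes as degeneracy loci \cite[Sect.~14.4]{Fu}, the class $\tc_p(V)$ lifts $c_p(V)$.

\section{Relations}
The basic relations among Chern classes already hold in the fractional linear complex.

\begin{prop}\label{prop:rel}
Let $V$ be a representation of $\pi$, and let $L,L'$ be one-dimensional representations. Then in $\LL^*(B\pi)$ we have
\begin{align}
\tc_1(L\otimes L')&=\tc_1(L)+\tc_1(L'),\label{eq:add}\\
\tc_p(V\oplus L)&=\tc_p(V)+\tc_{p-1}(V)\,\tc_1(L).\label{eq:whitney}
\end{align}
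In particular $\tc_p(V\oplus F)=\tc_p(V)$, and $\tc_1(L)$ commutes with $\tc_1(L')$.
\end{prop}
\begin{proof}
In $L\times L'\times(L\otimes L')$ consider the invariant hypersurface $s''=ss'$. It is tame by lemma \ref{lem:tame}, applied to $\left(\begin{smallmatrix}s''&s\\s'&1\end{smallmatrix}\right)$. Restrict it to $s=s'=0$ and to $s''=0$. Proposition \ref{prop:class} gives \eqref{eq:add}.

For \eqref{eq:whitney} we may assume that $k=\dim V-p+1\geq0$. On
$$U=\Hom(F^{k+1},V\oplus L)\times\Hom(F^k,V)\times V\times L$$
consider the function
$$\Phi(S',S,v,s)=S'+\begin{pmatrix}S&v\\0&s\end{pmatrix}.$$
With the columns of $S'$ and $S$ together with $v$ and $s$ as blocks, $Z=\Phi^*D_{k+1}(V\oplus L)$ is a tame cone. Its restriction to the first factor is $D_{k+1}(V\oplus L)$. Its restriction to $S'=0$ is
$$D_k(V)\times V\times L+D_{k+1}(V)\times\{0\}.$$
Both multiplicities are one. Indeed, the maximal minors generate the ideal of the first term where $s\neq0$, and the ideal of the second term where $S$ is injective. Now proposition \ref{prop:class} gives \eqref{eq:whitney}. The last assertion follows from $L\oplus L'\cong L'\oplus L$.
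\end{proof}

By stability we can choose classes $\tc_p\in\LL^p(BGL(F))=\LL^p(BGL(F)^+)$ which restrict to the given ones on every $GL_r(F)$.

\begin{cor}\label{cor:chern}\
\begin{enumerate}
\item The value of an integral polynomial in the Chern classes on a homology class of $GL(F)$, with integral or finite coefficients, is linear.
\item For flat $F$-line bundles $L_1,\dots,L_p$ on a finite connected complex $X$,
$$\tc_p\Bigl(\prod_k(L_k-1)\Bigr)=(-1)^{p-1}(p-1)!\,\prod_k\tc_1(L_k)\in\LL^p(X).$$
\end{enumerate}
\end{cor}
\begin{proof}
The first statement is clear. For the second, let $\eta:X\to BGL(F)^+$ be any map. Since $X$ is finite, the induced chain map factors up to homotopy through some $C_\bullet(BGL_r(F))$. So \eqref{eq:whitney} for the group $GL_r(F)\times F^\times$ gives $\tc(\eta+L)=\tc(\eta)(1+\tc_1(L))$ for the total classes. Together with \eqref{eq:add}, this shows that the total class of $\prod(L_k-1)$ is
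$$\prod_{I\subset\{1,\dots,p\}}\Bigl(1+\sum_{k\in I}\tc_1(L_k)\Bigr)^{(-1)^{p-|I|}}.$$
The variables commute. Taking the logarithm of the universal power series, one finds the asserted term of degree $p$.
\end{proof}

\begin{rem}\label{rem:nak}
By lemma \ref{lem:isogeny} and corollary \ref{cor:chern}(1), the group $Q^p(F,n)$ is killed by $e(n)$. So we can treat one prime at a time. The $\ell$-part of $Q^p(F,n)$ vanishes as soon as every integral class has the same reduction modulo $\ell$ as some linear integral class.
\end{rem}

The next proposition allows us to divide a linear class by an integer.

\begin{prop}\label{prop:divide}
Let $n\geq3$, $x\in CH^p(F,n)$ and $m\geq1$. Put $N_0=(e(n)^4m)_\ell$ and assume that $N_0\mid N$. Suppose that $\alpha\in K_n(F;\MZ/N)$ satisfies the following conditions:
\begin{enumerate}
\item $c_p(\alpha)$ is the reduction of $mx$, and $c_q(\alpha)=0$ for $q\neq p$;
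\item $\langle\tc_p,h(\alpha)\rangle$ maps to zero in $H_n(\LL^p\otimes\MZ/m_\ell)$.
\end{enumerate}
Then a prime-to-$\ell$ multiple of $x$ is the sum of a linear class and a class killed by $N_0$.
\end{prop}
\begin{proof}
By lemma \ref{lem:isogeny} there is a $\xi\in K_n(F)$ with $c_p(\xi)=emx$ and all other Chern classes zero. All Chern classes of $\xi-e\alpha$ vanish, so $e^3\xi=e^4\alpha$ in $K_n(F;\MZ/N)$.

The class $z=\langle\tc_p,h(e^3\xi)\rangle\in H_n(\LL^p)$ has image $e^4mx$ in $CH^p(F,n)$. Modulo $N_0$ it equals $e^4\langle\tc_p,h(\alpha)\rangle$. This is zero by (2), because multiplication by $e^4$ on $\MZ/N_0$ factors through $\MZ/m_\ell$. Hence $z=N_0y$ for some $y\in H_n(\LL^p)$. The difference between $(e^4m/N_0)x$ and the image of $y$ is killed by $N_0$.
\end{proof}

In codimension two the relations of Petras reduce all fractional linear curves to Totaro cycles. Thus corollary \ref{cor:totaro} will follow from theorem \ref{thm:main}(b).

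\begin{prop}
Modulo boundaries and fractional linear curves with a constant coordinate, every admissible fractional linear curve in $\Box^3$ is an integral combination of Totaro cycles.
\end{prop}
\begin{proof}
We use the coordinates $z_i$. We may assume that the curve is $[f_1,f_2,f_3]$ with M\"obius transformations $f_i$. It is admissible if and only if, wherever two of the $f_i$ lie in $\{0,\infty\}$, the third equals $1$.

By \cite[Prop.~4.6 and Lemma 4.13]{Pe}, such symbols are multiplicative in each entry and change sign under transpositions, up to boundaries and curves with a constant coordinate, provided that all symbols involved are admissible. The bounding surfaces used there are families over the parameter line of curves of the shape $[\frac{z-a}{z-b},z]$. When all entries are M\"obius transformations or constants, the nondegenerate extra terms are fibres over rational points. So they are fractional linear. In particular, we may invert an entry at the cost of a sign. We may also scale an entry if the other two have disjoint divisors.

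Suppose that the three divisors are pairwise disjoint. Let $b$ be the pole of $f_1$, and scale $f_3$ so that $f_3(b)=1$. Write $f_2$ as a product of two M\"obius transformations, with a zero, resp.\ a pole, at $b$. This reduces us to curves for which two of the divisors meet.

After permuting, inverting and reparametrizing, such a curve is
$$\Bigl[\frac{t-r}{t-s},\ c\Bigl(1-\frac tb\Bigr),\ t\Bigr],\qquad b,c\in F^\times.$$
If $0\in\{r,s\}$, then $c=1$ by admissibility. Otherwise we achieve $c=1$ by scaling the second entry. In the same way, $b=1$ if $b\in\{r,s\}$, and otherwise we achieve $b=1$ by scaling the third entry and reparametrizing. Splitting the first entry now gives $C_r-C_s$, where $C_0=0$.
\end{proof}

\section{Application to number fields}
We now prove theorem \ref{thm:main}. Only subsections \ref{ss:two} and \ref{ss:rest} require $F$ to be a number field.

Theorem \ref{thm:known}(1) settles the case $n\leq p$, so let $n>p$. By remark \ref{rem:nak} and theorem \ref{thm:known}(2) it suffices to consider a prime $\ell\neq\operatorname{char}F$. For $n>2p$ the group $CH^p(F,n;\MZ/\ell)$ is zero. For $n=2p$, any integral class is defined over a finitely generated subfield $F_0$. Its reduction modulo $\ell$ comes from $H^0(F_0,\MZ_\ell(p))=0$. So $Q^p(F,n)=0$ for $n\geq2p$, and we are left with $p<n<2p$.

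\subsection{$CH^p(F,2p-1)$:}
We begin with the torsion. The first part of the next proof uses the cyclotomic representations studied by Eckmann and Mislin \cite{EM}.

\begin{lem}\label{lem:h0}
All classes in $CH^p(F,2p;\MZ/N)=H^0(F,\mu_N^{\otimes p})$ are linear. Hence so are all classes of $\ell$-power order in $CH^p(F,2p-1)$.
\end{lem}
\begin{proof}
After decreasing $N$, we may assume that $G=\Gal(F(\mu_N)/F)\subset(\MZ/N)^\times$ acts trivially on $\mu_N^{\otimes p}$. We have to find a linear generator. Taking powers, we may assume that $p$ is the exponent of $G$.

Let $G$ be cyclic, so that $p=|G|$. Over $F(\mu_N)$ the representation $\Res L$ of $\mu_N$ becomes $\bigoplus_{g\in G}L^g$. Therefore $\langle c_p(\Res L),b_p\rangle=(\prod_gg)\beta^p$ is a linear generator.

If $G$ is not cyclic, then $F$ has characteristic zero, $N=2^k$, and $G$ consists of the residues congruent to $\pm1$ modulo $2^s$ for some $2\leq s<k$. So $p=2^{k-s}$. We may replace $F$ by its subfield $\MQ(\mu_{2^s})\cap\mathbb R$. Then $CH^2(F,3)$ has an element $\omega$ of order $2^{s+1}$ by theorem \ref{thm:nf}(2).

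By the proof of lemma \ref{lem:isogeny}, the map $c_2:K_3(F)\to CH^2(F,3)$ is, up to sign, the edge map of the spectral sequence. So it is onto, and its kernel is the image of $K_3^M(F)=\{-1\}K_2(F)$. The Hurewicz map kills this kernel, since multiplication by $\{-1\}$ is composition with the Hopf map. Hence $\omega$ is the value of $c_2$ on a class in $H_3(GL(F))$ killed by $2^{s+1}$. Write this class as $\delta a$ with $a\in H_4(GL(F);\MZ/2^{s+1})$. Then $\langle c_2,a\rangle$ has order $2^{s+1}$.

Now suppose that $a\in H_{2q}(GL(F);\MZ/2^r)$ and that $\langle c_q,a\rangle$ generates $\mu_{2^r}^{\otimes q}$. The Pontryagin product is graded commutative, so the Bockstein of $a*a$ vanishes modulo $2$. Hence $a*a$ lifts to a class $a'$ with $\MZ/2^{r+1}$-coefficients. For $i<q$ one has $\langle c_i,a\rangle=0$ by theorem \ref{thm:known}(3). So the Whitney formula gives $\langle c_{2q},a*a\rangle=\langle c_q,a\rangle^2$, and $\langle c_{2q},a'\rangle$ generates $\mu_{2^{r+1}}^{\otimes2q}$. After $k-s-1$ such steps we reach the weight $p$ and the modulus $N$.
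\end{proof}

\begin{prop}
For every infinite field $F$ one has $Q^p(F,2p-1)=0$.
\end{prop}
\begin{proof}
Let $x\in CH^p(F,2p-1)$. Put $j=p-1$, $d=[F':F]$ and $m=d\cdot j!$. Let $N$ be large and $E=F(\mu_N)$. Apply lemma \ref{lem:norm} to the restriction of $x$ to $F'$, and transfer back to $F$. This gives a $u\in E^\times$ with
\begin{equation}\label{eq:dx}
dx=\Tr_{E/F}(u\beta^j)\in H^1(F,\mu_N^{\otimes p}).
\end{equation}
Up to sign, the element $\alpha$ attached to $u$ in lemma \ref{lem:bott} satisfies the first condition of proposition \ref{prop:divide}. Moreover $h(\alpha)=j!\,a(u)$. This gives the second condition if $\ell\nmid d$.

Otherwise $d=\ell=2$. Reducing \eqref{eq:dx} modulo $2$, we see that the norm of $u$ is a square in $F$. By lemma \ref{lem:bott}(3), $a(u)$ vanishes modulo $2$. So $h(\alpha)$ vanishes modulo $m_2$, and the second condition holds again.

Thus a prime-to-$\ell$ multiple of $x$ is linear up to a class of $\ell$-power order. The latter is linear by lemma \ref{lem:h0}.
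\end{proof}

\subsection{$CH^p(F,2p-2)$:}\label{ss:two}
Let $F$ be a number field. Then $F'$ is totally imaginary. Over $F'$ we fix an isomorphism $\mu_\ell\cong\MF_\ell$.

\begin{prop}\label{prop:h2}
For $p\geq2$ and $w\in H^2(F',\mu_\ell^{\otimes p})$, the class $\Tr_{F'/F}(w)$ is the reduction of a linear class in $CH^p(F,2p-2)$.
\end{prop}
\begin{proof}
Write $p-1=\ell^kr$ with $\ell\nmid r$, and regard $w$ as a class of weight $r+1$. By theorem \ref{thm:nf}(2) and (3), it is the reduction of a class of $\ell$-power order in $CH^{r+1}(F',2r)$. For large $N$ this class is a Bockstein. By the last assertion of lemma \ref{lem:norm}, it has the form $\delta\Tr_{E/F'}(u\beta^r)$ with $E=F(\mu_N)$. If $k=0$, its transfer to $F$ is $\pm\delta\langle c_p,a(u)\rangle$ by lemma \ref{lem:bott}(2), and we are done.

Let $k\geq1$. Lemma \ref{lem:bott}(2), applied over $F'$, gives a map $g:\Sigma(B\mu_{N+})\to BGL(F')^+$ such that $w$ is the reduction of a value of $c_{r+1}(g)$ on $H_{2r}(\Sigma(B\mu_{N+}))$. We shall replace the source of $g$ by the space $BU$ and then raise the weight by Steenrod operations.

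\emph{Step 1.} Let $T$ be the Thom space of $\mathcal O(N)$ over $\mathbb{CP}^\infty$. The circle bundle of $\mathcal O(N)$ is $B\mu_N$. The connecting map $T\to\Sigma(B\mu_{N+})$ is onto on $H_{2r}$, since $H_{2r-1}(\mathbb{CP}^\infty)=0$. So we may replace $g$ by a map $g':T\to BGL(F')^+$.

The virtual bundle $\mathcal O(N+1)-\mathcal O(1)$ is trivialized on the circle bundle, and so it defines a map $T\to BU$. Let $t$ be the hyperplane class and $\theta$ the Thom class. Restriction to the zero section is injective on cohomology and sends $\theta$ to $Nt$. Hence the total Chern class of this bundle is $1+\theta/(1+t)$. It follows that $H^*(BU)\to H^*(T)$ is onto. Therefore $H_*(BU,T)$ is free and concentrated in even degrees.

\emph{Step 2.} Let $Y$ be the homotopy fibre of $BGL(F')^+\to BGL(\overline F)^+$. By theorem \ref{thm:nf}, the space $BGL(\overline F)^+$ has no even homotopy groups, and $Y$ has no odd homotopy groups. Since $T$ has only even cells, $g'$ lifts to $Y$. The obstructions to extending the lift to $BU$ lie in the groups $H^{i+1}(BU,T;\pi_iY)$, which all vanish. We obtain a map
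$$f:BU\to BGL(F')^+$$
which becomes null-homotopic over $\overline F$, and such that $w$ is the reduction of a value of $c_{r+1}(f)$.

\emph{Step 3.} Let $\bar c_q$ be the \'etale Chern class of $f$ modulo $\ell$. It lies in
$$H^{2q}(BU\times\operatorname{Spec}F',\MF_\ell)=H^{2q}(BU;\MF_\ell)\oplus\bigl(H^{2q-2}(BU;\MF_\ell)\otimes H^2(F',\MF_\ell)\bigr).$$
Its first component is zero, since $f$ is trivial over $\overline F$. As $H^i(F',\MF_\ell)=0$ for $i>2$, all products of the $\bar c_q$ vanish.

We use the Steenrod operations $P^q$ on the \'etale cohomology of simplicial schemes \cite{Ja}, with $P^q=Sq^{2q}$ for $\ell=2$. The total operation sends a first Chern class $\lambda$ to $\lambda+\lambda^\ell$. For $\ell=2$ we also have $Sq^1\lambda=0$, because $\mu_4\subset F'$. By the splitting principle the classical Wu formulas hold. In particular, $P^qc_{q+1}\equiv c_{\ell q+1}$ modulo decomposable terms. (The coefficient can be read off on $S^2\times\mathbb{CP}^\infty$, from a bundle with total Chern class $1+\theta/(1+t)$, where now $\theta$ generates $H^2(S^2)$.) Hence $P^q\bar c_{q+1}=\bar c_{\ell q+1}$.

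By the Cartan formula, $P^q(\phi\otimes v)=\phi^\ell\otimes v$ for $\phi\in H^{2q}(BU;\MF_\ell)$ and $v\in H^2(F',\MF_\ell)$. Write $\bar c_{r+1}=\sum_\nu\phi_\nu\otimes v_\nu$ with linearly independent $\phi_\nu$. Then $w$ lies in the span of the $v_\nu$, and
$$\bar c_p=\sum_\nu\phi_\nu^{\ell^k}\otimes v_\nu.$$
The $\phi_\nu^{\ell^k}$ are still linearly independent, because $H^*(BU;\MF_\ell)$ is a polynomial ring. So $w=\langle\bar c_p,y\rangle$ for some $y\in H_{2p-2}(BU;\MZ)$.

\emph{Step 4.} Since $p\equiv1\bmod\ell$ and the products of the $\bar c_q$ vanish, the integral class $\langle s_p,f_*y\rangle$ reduces to $\pm w$. Its transfer to $F$ is $\langle s_p,\Res_*f_*y\rangle$ by lemma \ref{lem:transfer}(1). This class is linear by corollary \ref{cor:chern}(1).
\end{proof}

\subsection{The remaining groups of a number field:}\label{ss:rest}
We finish the proof of theorem \ref{thm:main}(a). Let $2\leq i\leq p$, and let $v\in H^i(F,\mu_\ell^{\otimes p})$ be the reduction of a class in $CH^p(F,2p-i)$. By remark \ref{rem:nak} we have to show that $v$ is the reduction of a linear integral class.

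Suppose that $\ell$ is odd or that $F'=F$. Then $v=0$ for $i\geq3$. For $i=2$ the map $\Tr_{F'/F}$ is onto, and proposition \ref{prop:h2} applies.

Now let $\ell=2$ and $F'\neq F$, and let $\rho\in H^1(F,\MF_2)$ be the class of $-1$. If $\rho v=0$, we are done: for $i\geq3$ this forces $v=0$ by theorem \ref{thm:nf}(1), and for $i=2$ it means that $v$ is a transfer from $F'$.

The class $v$ lifts to $\mu_4^{\otimes p}$. Being a sum of symbols, it also lifts to $\mu_4^{\otimes i}$. The two corresponding Bockstein operations differ by $(p-i)\rho$. So $\rho v=0$ if $p-i$ is odd.

If $p-i$ is even, put $q=p-i+1$ and let $\beta$ generate $H^0(F,\mu_2)$. The class $\delta(\beta^q)\in CH^q(F,2q-1)$ is linear, and it reduces to $\rho$ because $q$ is odd. Multiplying it by symbols, we see that $(u)\rho^{i-1}$ is the reduction of a linear integral class for every $u\in F^\times$. By theorem \ref{thm:nf}(1) we can choose the signs of $u$ at the real places so that $\rho\cdot(v-(u)\rho^{i-1})=0$. This brings us back to the case already treated. \qed

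\subsection{$CH^p(F,p+1)$:}
Let $F$ be arbitrary again. We finish the proof of theorem \ref{thm:main}(b). Multilinearity and the Steinberg relation are boundaries of the curves $[\frac{z-ab}{z-a},z]$ and $C_a$, multiplied by rational points. So $H_p(\LL^p)\to CH^p(F,p)$ is an isomorphism.

Next, all classes in $CH^p(F,p+1;\MZ/\ell)$ are linear. Indeed, let $E=F(\mu_\ell)$. Its degree $d$ is less than $\ell$, so the group in question is $\Tr_{E/F}(K^M_{p-1}(E)\beta)$. By Bass and Tate \cite[Ch.~I, \S5]{BT}, the $K^M_*(F)$-module $K_*^M(E)$ is generated by symbols of length $i\leq d-1$. By the projection formula it suffices to treat $\Tr(\{u_1,\dots,u_i\}\beta)$ for such $i$. For $i=0$ we use lemma \ref{lem:h0}. For $i\geq1$ we use lemma \ref{lem:bott}(1) with $N=\ell$, since $i!$ is prime to $\ell$.

So the reduction of any $x\in CH^p(F,p+1)$ comes from some $y\in H_{p+1}(\LL^p\otimes\MZ/\ell)$. The class $\delta y\in H_p(\LL^p)$ vanishes in $CH^p(F,p)$, hence it is zero. Thus $y$ lifts to $H_{p+1}(\LL^p)$, and remark \ref{rem:nak} applies. \qed

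\subsection{Fields with many roots of unity:}
Finally we prove theorem \ref{thm:main}(c) with $m(n)=4\,e(n)^4\,n!$. Write $n=2p-i$ with $1\leq i<p$, and put $j=p-i$. By remark \ref{rem:nak} we may assume that $\ell\mid e(n)$. Put $N=m(n)_\ell$, so that $N>2$ and $\mu_N\subset F$.

Let $x\in CH^p(F,n)$. By theorem \ref{thm:known}, its reduction modulo $N$ is a sum of classes $\{u_1,\dots,u_i\}\beta^j$. Let $\alpha$ be the sum of the corresponding elements from lemma \ref{lem:bott}(1), with suitable signs. It satisfies the first condition of proposition \ref{prop:divide} for $m=(p-1)!$. It satisfies the second by corollary \ref{cor:chern}(2). So a prime-to-$\ell$ multiple of $x$ is linear up to a class killed by $N$.

Such a class is the Bockstein of an element of $H^{i-1}(F,\mu_N^{\otimes p})=K^M_{i-1}(F)\beta^{j+1}$. Symbols and $\beta$ are linear, so this class is linear as well. \qed

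\end{document}
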